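\documentclass[12pt]{article}
\usepackage[margin=2.35cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[hidelinks]{hyperref}
\newcommand{\eps}{\varepsilon}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\one}{\mathbf 1}
\newtheorem{main}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{Definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\title{Rolling back in the hypercube: on the cubical dimension of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cubical dimension of a tree is the least $n$ for which it is a subgraph of the hypercube $Q_n$. We bring the Friedman--Pippenger technique with roll-backs to the hypercube, in which large sets do not expand, by running it in a projection. This gives the first two results below. The third uses a weighted invariant instead.
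\begin{itemize}
\item For every fixed $t\ge3$ we find the asymptotics of the cubical dimension of the complete $t$-ary tree, a problem going back to Havel and Liebl (1973). No tree of the same order and maximum degree needs an asymptotically larger dimension.
\item A tree whose balls grow at an exponential rate below $4$ embeds in $Q_n$ as soon as both its color classes have at most $(1-o(1))2^{n-1}$ vertices. The constant $4$ is optimal. This gives the exact cubical dimension of the complete ternary tree for almost every depth.
\item The sizes of the balls of an arbitrary tree determine its cubical dimension up to an absolute constant factor.
\end{itemize}
\end{abstract}

\section{Introduction}

How large must a hypercube be in order to contain a given tree? The hypercube $Q_n$ has vertex set $\mathbb F_2^n$, and two vectors are adjacent if they differ in one coordinate. Every tree $T$ is a subgraph of some $Q_n$, and the least such $n$ is its \emph{cubical dimension} $\cd(T)$. This parameter has been studied since the early 1970s, and later gained attention in parallel computing, where one wants to run a tree-shaped computation on a hypercube network.

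Most of the literature concerns binary trees. Havel and Liebl \cite{HL72} treated complete binary trees, Havel \cite{Havel} and Bhatt and Ipsen \cite{BI} made influential conjectures about general ones, and Wagner \cite{Wagner} placed every $N$-vertex binary tree in a cube with $O(N\log N)$ vertices. If edges may be mapped to paths of bounded length, then every bounded degree tree fits in the smallest cube with enough vertices, by a theorem of Bhatt, Chung, Leighton and Rosenberg \cite{BCLR}. We are interested in subgraphs and in larger degrees. Here the number of vertices is no longer the only obstruction, since a ball of the tree has to fit in a Hamming ball of the same radius.

Our main tool comes from expanders. Friedman and Pippenger \cite{FP} embed a tree one leaf at a time while keeping an invariant of Hall type. Dragani\'c, Krivelevich and Nenadov \cite{DKN} built a method for making connections on Johannsen's observation that leaves can also be removed without harming the invariant (see also Montgomery \cite{Mont}). One grows two large trees, joins them, and \emph{rolls back} everything but the path found. The hypercube expands too poorly for this to give sharp results directly. We therefore apply it only to the projection of the embedding onto a small set of coordinates, and use the other coordinates to distribute the tree among subcubes. Each subcube then carries its own copy of the invariant, and sees so few vertices that small-set expansion is enough.

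\subsection{Complete trees and trees of bounded degree}

Let $T_{t,h}$ be the complete $t$-ary tree of depth $h$. The problem of finding $\cd(T_{t,h})$ goes back to Havel and Liebl \cite{HL73}. The answer is known when $t\le2$ or $h\le2$. Bezrukov \cite{Bez} found the asymptotics for $h=3$, and proved $\cd(T_{3,h})\le(5/3+o(1))h$. For large $t$ and $h$, the known bounds place $\cd(T_{t,h})/(th)$ between $1/e$ and a constant slightly below $1/2$; see \cite{Bez}. As far as we know, the asymptotics in $h$ had not been determined for any $t\ge3$.

It turns out that the relevant parameter is the rate of growth.

\begin{Definition}
A tree has \emph{growth $(C,\lambda)$} if, for every $r\ge0$, each of its balls of radius $r$ has at most $C\lambda^r$ vertices.
\end{Definition}

A tree of maximum degree $t+1\ge3$ has growth $(3,t)$. Let $H$ be the binary entropy function. The ratio $H(x)/x$ decreases strictly from $\infty$ to $2$ on $(0,1/2]$. Hence for $\lambda\ge4$ there is a unique $\rho=\rho(\lambda)\in(0,1/2]$ with
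\[
H(\rho)=\rho\log_2\lambda .
\]

\begin{main}\label{thm:exponent}
Let $\lambda\ge4$ and $C,\eps>0$. For all sufficiently large $n$, the cube $Q_n$ contains every tree of growth $(C,\lambda)$ with at most $2^{(H(\rho(\lambda))-\eps)n}$ vertices.
\end{main}

Complete trees show that the exponent is optimal for integer $\lambda$. Indeed, suppose that $T_{t,h}\subseteq Q_n$ with $t\ge4$. Then $4^h\le2^n$, so $h\le n/2$. Comparing balls of radius $h$ gives $t^h\le2^{nH(h/n)}$, that is, $h\le\rho(t)n$. We obtain the following.

\begin{corollary}\label{cor:complete}
For fixed $t\ge4$ we have $\cd(T_{t,h})=(1+o(1))h/\rho(t)$. The largest cubical dimension of an $N$-vertex tree of maximum degree $t+1$ is $(1+o(1))\log_2N/H(\rho(t))$.
\end{corollary}

Here $1/\rho(4)=2$, $1/\rho(5)\approx2.36$, and $1/\rho(t)\sim t/e$ as $t\to\infty$. We do not determine the lower order terms for $t\ge4$. For $t=3$ the next result gives much more.

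\subsection{Almost spanning trees}

A tree in $Q_n$ has at most $2^{n-1}$ vertices in each color class. Below growth rate $4$, this condition is asymptotically sufficient.

\begin{main}\label{thm:spanning}
Let $1<\lambda<4$ and $C,\eps>0$. For all sufficiently large $n$, the cube $Q_n$ contains every tree of growth $(C,\lambda)$ with at most $(1-\eps)2^{n-1}$ vertices in each color class.
\end{main}

This covers all trees of maximum degree four, and it fails for $\lambda=4$. To see the latter, let $h\ge2$ and $n=2h+2$. The larger color class of $T_{4,h}$ has more than $4^h$ and fewer than $\frac8{15}2^{n-1}$ vertices. Antipodal vertices of $Q_n$ have the same parity, so a ball of radius $h$ has at most $2^{n-2}=4^h$ vertices of either parity.

The larger color class of $T_{3,h}$ has $\lfloor3^{h+2}/8\rfloor$ vertices. Since $h\log_23$ is equidistributed modulo one, Theorem~\ref{thm:spanning} has the following consequence.

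\begin{corollary}
Let $n_h=\lceil\log_2\lfloor3^{h+2}/8\rfloor\rceil+1$. Then $\cd(T_{3,h})\in\{n_h,n_h+1\}$ for all large $h$, and $\cd(T_{3,h})=n_h$ for all $h$ outside a set of density zero.
\end{corollary}

\subsection{Trees of arbitrary degree}

Wagner and Corneil \cite{WC} showed that computing the cubical dimension of a tree is NP-hard. The best approximation we know of, due to Afrati, Papadimitriou and Papageorgiou \cite{APP}, guarantees a dimension quadratic in the optimum. Let $\beta(T)$ be the least $n$ such that, for every $r$, each ball of radius $r$ in $T$ has at most $\sum_{i\le r}\binom ni$ vertices. This lower bound on $\cd(T)$ is computable in polynomial time, and we show that it always has the right order.

\begin{main}\label{thm:all}
Every tree $T$ satisfies $\beta(T)\le\cd(T)\le5\cdot10^6\,\beta(T)$.
\end{main}

\subsection{Organization and notation}

Section~\ref{sec:FP} sets up the embedding method and ends with a theorem about splitting a subcube. From it we derive Theorem~\ref{thm:exponent} in Section~\ref{sec:exponent} and Theorem~\ref{thm:spanning} in Section~\ref{sec:spanning}. The proof of Theorem~\ref{thm:all} in Section~\ref{sec:all} needs no roll-backs and can be read on its own.

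\paragraph{Notation.} For a set $I$ of coordinates, $Q^I$ is the cube on $\mathbb F_2^I$. We write $x_I$ for the restriction of $x$ to $I$, which we call its \emph{$I$-part}, $|x|$ for its weight, and $e_i$ for the unit vectors. A subcube is obtained by fixing some coordinates; the others are \emph{free}. By $\Gamma(X)$ we denote the set of vertices with a neighbor in $X$. The color classes of a tree $T$ are $T_0$ and $T_1$.

\section{Friedman--Pippenger embeddings in the hypercube}\label{sec:FP}

\subsection{Extensions and roll-backs}

We use the invariant in its matching form, which goes back to Feldman, Friedman and Pippenger \cite{FFP}. Fix a graph $G$, a set $W\subseteq V(G)$ and positive integers $s,D$.

\begin{Definition}
An \emph{assignment} is a map $p\colon U\to V(G)$ with $U\subseteq W$, such that $p(u)$ is adjacent to $u$ for all $u$ and $|p^{-1}(x)|\le D$ for all $x$. It is \emph{good} if every $X\subseteq V(G)$ with $|X|\le2s$ satisfies
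\[
R_p(X):=|(\Gamma(X)\cap W)\setminus U|-\sum_{x\in X}\big(D-|p^{-1}(x)|\big)\ge0 .
\]
\end{Definition}

One should think of $p(u)$ as the parent of $u$. The standard proof of the extension lemma is given in the Appendix.

\begin{lemma}\label{lem:extend}
Suppose that $|\Gamma(X)\cap W|\ge(D+1)|X|$ whenever $|X|\le2s$. Then the empty assignment is good. If $p\colon U\to V(G)$ is good, $|U|<s$ and $|p^{-1}(x)|<D$, then $x$ has a neighbor $u\in W\setminus U$ such that setting $p(u)=x$ gives a good assignment.
\end{lemma}

\begin{lemma}[Roll-back]\label{lem:roll}
Every restriction of a good assignment is good.
\end{lemma}
\begin{proof}
Removing $u$ from $U$ changes $R_p(X)$ by $\one[u\in\Gamma(X)]-\one[p(u)\in X]\ge0$.
\end{proof}

\subsection{Embedding through a projection}

For the rest of this section fix constants $C>0$, $\lambda>1$ and $0<\theta<\theta'<1$. Let $T$ be a tree of growth $(C,\lambda)$. Its degrees are at most $\Delta:=\max\{3,\lceil C\lambda\rceil\}$. Choose an integer $L\ge2$ with $\theta L/(L-1)<\theta'$, and put $D=\Delta^{L+1}$. Let $I\subseteq[n]$, where $m=|I|$ is sufficiently large in terms of these constants only.

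Split $I$ into four nearly equal parts $A_0,A_1,A_2,A_3$. The \emph{type} of $x\in Q^I$ is the triple of parities of its weights on $A_1,A_2,A_3$. Let $W_0$ be the subspace of vectors of type $000$ or $111$. Fix $I'\subseteq I$ of size $\lfloor m^{3/5}\rfloor$, and let $Z_0$ be the set of vectors supported on $I'$. All assignments below refer to
\[
G=Q^I,\qquad W=W_0\setminus Z_0,\qquad s=\lfloor2^{m^{3/4}}\rfloor .
\]
As in the proof of Pak's conjecture in \cite{DKN}, we close paths through vertices outside the set in which the trees grow.

\begin{lemma}\label{lem:cube}
\begin{enumerate}[(i)]
\item The expansion hypothesis of Lemma~\ref{lem:extend} holds.
\item Let $Z\subseteq Q^I$, and let $U_1,U_2\subseteq W_0$ be disjoint sets, each of size greater than $2(m+1)|Z|$. Then there is a path of length at most $2m+2$ from $U_1$ to $U_2$ whose interior avoids $W_0\cup Z$.
\end{enumerate}
\end{lemma}
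\begin{proof}
(i) For every vertex there is a part $A_i$ such that flipping any coordinate of $A_i$ leads to $W_0$. So every vertex has at least $m/5$ neighbors in $W$. If $X$ violates the hypothesis, then $S=X\cup(\Gamma(X)\cap W)$ has at most $(D+2)|X|$ vertices and spans at least $m|X|/10$ edges. By the edge-isoperimetric inequality \cite{Harper}, it spans at most $\frac12|S|\log_2|S|=O(m^{3/4})|X|$ edges, a contradiction.

(ii) Let $W_1$ be the coset of $W_0$ formed by the types $011$ and $100$. For each $y\in W_1$ there is a walk $P_y$ from $0$ to $y$, of length at most $m+1$, which never returns to $W_0$. If $y$ has type $011$, flip one coordinate of $A_1$, and then make the parts $A_2,A_1,A_3,A_0$ agree with $y$, in this order. The types met have the form $1{*}0$, ${*}10$ or $01{*}$. If $y$ has type $100$, flip a coordinate of $A_3$ and use the order $A_1,A_3,A_2,A_0$. Now the types have the form ${*}01$, $10{*}$ or $1{*}0$.

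Take $u\in U_i$ and $y\in W_1$ uniformly and independently. The walk $u+P_y$ meets $Z$ after its start with probability at most $(m+1)|Z|/|U_i|<1/2$, and its end is uniform in $W_1$. Thus more than half of $W_1$ can be reached from $U_i$ in at most $m+1$ steps outside $W_0\cup Z$. Some vertex is reached from both sets, and the resulting walk contains the required path.
\end{proof}

A \emph{partial embedding} is an embedding of a non-empty induced subforest of $T$ in $Q_n$ which sends vertices of $T_0$ to even vectors and vertices of $T_1$ to odd ones. We identify embedded vertices with their images. The components of the unembedded part of $T$ are \emph{pieces}, and the embedded neighbors of a piece are its \emph{anchors}. The \emph{shadow} of an embedded vertex is its $I$-part. A \emph{cell} is a subcube whose free coordinates consist of $I$ and at most $m^2$ others. A piece \emph{lives} in a cell if it has an anchor there.

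\begin{Definition}
A cell is \emph{$(\mu,b)$-tidy} if at most $b$ pieces live in it, these together contain at most $\mu$ vertices of each color class, and each of them has either one anchor, or two anchors which both lie in the cell and are at distance at least $m^3$ in $T$.
\end{Definition}

\begin{Definition}
A \emph{ledger} for a cell $X$ consists of a good assignment $p\colon U\to Q^I$ and a set $Z$ with $Z_0\subseteq Z\subseteq Q^I\setminus W$, such that:
\begin{enumerate}[({L}1)]
\item $U\cup Z$ contains $p(U)$ and the shadows of all vertices embedded in $X$;
\item for every $x\in Q^I$, at most $D-|p^{-1}(x)|$ edges of $T$ join an unembedded vertex to a vertex embedded in $X$ with shadow $x$.
\end{enumerate}
Its \emph{size} is $|U|+|Z|$.
\end{Definition}

A ledger for $X$ is also a ledger for every cell inside $X$.

Suppose that the ledger has size less than $s$, and that an unembedded vertex $v$ has exactly one embedded neighbor $a$, which lies in $X$. By (L2) we may apply Lemma~\ref{lem:extend} to the shadow of $a$, obtaining a new vertex $u$. We embed $v$ so that it has shadow $u$ and agrees with $a$ outside $I$, and call this a \emph{shadow step}. By (L1), no earlier vertex in $X$ has shadow $u$, and $p^{-1}(u)$ is empty. So we still have a ledger. This remains true if we immediately embed further vertices with shadow $u$, up to $\Delta^L$ in total.

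Roll-backs allow us to join two anchors at a cost no greater than the length of the path.

\begin{lemma}\label{lem:connect}
Let $X$ be a cell with a ledger of size at most $2^{m^{2/3}+1}$, and let $j\notin I$ be a free coordinate. Suppose that a piece has exactly two anchors, both in $X$, whose distance $\ell$ in $T$ satisfies $m^3\le\ell\le2^{m^{2/3}}$. Then the path between them can be embedded in $X$ so that the ledger grows by at most $\ell$. Apart from $I\cup\{j\}$, the path flips only coordinates in which the anchors differ.
\end{lemma}
\begin{proof}
Let the anchors have shadows $x_1,x_2$ and differ in $d\le m^2$ coordinates outside $I$. Let $g$ be least with $2^g>2(m+1)|Z|$, so $g\le m$. Choose $\ell_1,\ell_2>g$ with $\ell_1+\ell_2=\ell-d-2m-2$. Using Lemma~\ref{lem:extend}, grow in $Q^I$ from each $x_i$ a path of length $\ell_i-g$ followed by a complete binary tree of depth $g$. The first steps are allowed by (L2), and $|U|$ stays below $s$.

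Join the two sets of leaves by Lemma~\ref{lem:cube}(ii), and add the interior of the joining path to $Z$. This gives a walk from $x_1$ to $x_2$ whose interior vertices are distinct and new to the ledger. Its length $\ell'$ satisfies $d\le\ell-\ell'\le d+2m+2$. By Lemma~\ref{lem:roll}, we may remove from $U$ all new vertices that are not on this walk.

Lift the walk to $X$, starting at the first anchor. At $\ell-\ell'$ of its interior vertices insert one extra step. The first $d$ extra steps flip the coordinates outside $I$ in which the anchors differ, and the others flip $j$. Since the partial embedding respects parity, $\ell-\ell'-d$ is even. So the lift is a path of length $\ell$ ending at the second anchor. Each new shadow is used at most twice, and (L1) and (L2) hold.
\end{proof}

\subsection{Splitting a cell}

We now distribute the pieces of a cell among its subcubes. The use of separators for such a recursion follows \cite{BCLR}. The growth rate enters because moving a piece by $\theta k$ steps multiplies the number of pieces by about $\lambda^{\theta k}$, and this has to be less than the number of destinations.

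\begin{thm}\label{thm:split}
Let $X$ be a $(\mu,b)$-tidy cell with $b\le2^{m^{3/5}}$ and with a ledger of size at most $2^{m^{2/3}}$. Let $K$ be a set of $k$ free coordinates outside $I$, where $\sqrt m\le k\le2\sqrt m$, and let $j\notin I$ be a free coordinate. Let $Y\subseteq Q^K$, and assume one of the following:
\begin{enumerate}[(a)]
\item $j\notin K$, all anchors in $X$ vanish on $K$, and $Y$ is the set of vectors of weight $\lfloor\theta k\rfloor$;
\item $\theta>1/2$ and $|Y|\ge2^{k-1}$.
\end{enumerate}
Then we can embed further vertices of the pieces living in $X$, inside $X$, so that for every $w\in Q^K$ the cell $X_w=\{x\in X:x_K=w\}$ is $(\mu_w,b')$-tidy, where
\[
\mu_w=\frac{\one[w\in Y]+m^{-2}}{|Y|}\,\mu,\qquad b'=\frac{m^5\lambda^{\theta'k}}{|Y|}\,(b+8^k).
\]
The ledger grows by at most $2^{2m^{3/5}}$. A coordinate outside $I\cup K\cup\{j\}$ which vanishes on all anchors in $X$ also vanishes on all new vertices.
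\end{thm}
\begin{proof}
We consider only the pieces living in $X$.

\paragraph{Cut the pieces.} Root every piece. Repeatedly mark a deepest vertex whose remaining subtree has more than $\mu8^{-k}$ vertices, and discard that subtree. This marks at most $2\cdot8^k$ vertices, and their removal leaves components of order at most $\mu8^{-k}$.

For a piece $P$, let $T_P$ be the smallest subtree of $T$ containing its anchors and marked vertices. Mark also the vertices of degree at least three in $T_P$; this at most doubles the number of marks. The anchors and marked vertices divide the trees $T_P$ into at most $b+4\cdot8^k$ paths. Let $S$ consist of the marked vertices and the interiors of those paths which are shorter than $2m^3$. Then $|S|\le8m^3(b+8^k)$.

For each $P$, we embed the forest spanned by $S\cap P$ and the anchors of $P$, one component at a time. If a component has two anchors, first join them by Lemma~\ref{lem:connect}. If it has none, place one of its vertices so that it agrees with an anchor of $P$ outside $I$ and has a shadow of the required parity outside $W_0\cup Z$, and add this shadow to $Z$. In every case, finish the component by shadow steps.

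There are now at most $b+\Delta|S|\le b_1:=m^4(b+8^k)$ pieces, each of order at most $\mu8^{-k}$. Each has one anchor, or two anchors at distance at least $2m^3$. In the latter case we call the path between them its \emph{spine}.

\paragraph{Steer the pieces.} We treat the pieces independently. For a piece $P$, choose a uniformly random \emph{target} among those vectors of $Y$ which are within distance $\theta k$ of the $K$-part of each of its anchors. This excludes at most $m^{-3}|Y|$ vectors: none in case (a), and an $e^{-\Omega(k)}$ fraction in case (b), by Chernoff's bound.

Put $\ell=\lfloor\theta'k\rfloor$. For each anchor $a$, we embed the vertices of $P$ within distance $\ell$ of $a$, viewing them as a tree rooted at $a$. Its vertex at depth one is embedded by a shadow step. Whenever a vertex $v$ has been embedded by a shadow step, let $E$ be the set of coordinates in $K$ where it differs from the target, and proceed as follows, stopping at depth $\ell$.
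\begin{itemize}
\item If $|E|\ge\Delta^L$, embed the next $L-1$ generations below $v$, using a different coordinate of $E$ for every edge.
\item If $|E|<\Delta^L$, embed a downward path from $v$ which flips the coordinates of $E$ one by one, until they are exhausted or the path cannot be continued. The path follows the spine if $v$ is on it. Otherwise it moves at each step to a uniformly random child.
\end{itemize}
All remaining children of $v$ and of the vertices just embedded are then embedded by shadow steps. At most $\Delta^L$ vertices share the shadow of $v$, and their $K$-parts are distinct. So we keep a partial embedding and a ledger. The $K$-parts do not depend on which shadows Lemma~\ref{lem:extend} supplies.

Fix a vertex $u$ at depth $\ell$, and follow the path from $a$ to $u$. Under the first rule, the distance to the target drops by $L-1$ every $L$ steps. By the choice of $L$, the last $\Omega(k)$ steps therefore fall under the second rule. Until the target is reached, each of these steps reduces the distance with conditional probability at least $1/\Delta$, except possibly the step that leaves the spine. Hence $u_K$ is always within distance $\Delta^L$ of the target and, given the target, misses it with probability $e^{-\Omega(k)}$. It follows that
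\begin{equation}\label{eq:land}
\Pr(u_K=w)\le\frac{\one[w\in Y]+(k+1)^{\Delta^L}e^{-\Omega(k)}}{(1-m^{-3})|Y|}\le\frac{\one[w\in Y]+3m^{-3}}{|Y|}.
\end{equation}

The anchors of the new pieces are at depth $\ell$. Only the new piece containing the middle of the spine has two anchors. Both have reached the target, and their distance is at least $m^3$. Each $P$ yields at most $\kappa=2C\lambda^{\ell+1}$ new pieces and at most $\kappa$ new embedded vertices. In total the ledger grows by at most $|S|+\kappa b_1\le2^{2m^{3/5}}$.

\paragraph{Balance the cells.} Fix $w$ and a color class. The number of vertices of this class in pieces living in $X_w$ is a sum of independent variables, one for each $P$. The squares of their ranges add up to at most $\mu^28^{-k}$. By Hoeffding's inequality, the sum exceeds its mean by $\mu m^{-3}/|Y|$ with probability at most $\exp(-2m^{-6}2^k)$. Otherwise it is at most $\mu_w$, by \eqref{eq:land}.

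Likewise, the number of pieces living in $X_w$ has mean at most $2\kappa b_1/|Y|$. It exceeds $3\kappa b_1/|Y|\le b'$ with probability at most $\exp(-2b_1/|Y|^2)\le\exp(-2^k)$. A union bound over these $3\cdot2^k$ events completes the proof.
\end{proof}

\section{Applications}

\subsection{The optimal exponent}\label{sec:exponent}

For Theorem~\ref{thm:exponent}, a single set $I$ suffices.

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
Choose $0<\theta<\rho(\lambda)$ with $H(\theta)>H(\rho(\lambda))-\eps$. Then $H(\theta)>\theta\log_2\lambda$, so there is $\theta'\in(\theta,1)$ with $H(\theta)>\theta'\log_2\lambda$. Put $m=\lceil n^{2/3}\rceil$ and $k=\lceil\sqrt m\rceil$. Set aside a set $I$ of $m$ coordinates and one more coordinate $j$. From the others, form $\lfloor(n-m-1)/k\rfloor$ disjoint blocks of size $k$.

Embed one vertex of $T_0$ at $0$. The whole cube is now a $(|T|,8^k)$-tidy cell, and the empty assignment with $Z=Z_0$ is a ledger. For each block $K$ in turn, apply Theorem~\ref{thm:split}(a) to every current cell. All embedded vertices vanish on the blocks not yet processed. Since
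\[
|Y|=2^{(H(\theta)-o(1))k}\ge2m^5\lambda^{\theta'k},
\]
we can keep $b=8^k$ throughout. Every ledger has size at most $n2^{2m^{3/5}}\le2^{m^{2/3}}$, so the theorem remains applicable.

Each block multiplies $\mu$ by at most $2/|Y|$. At the end, $\mu\le|T|\,2^{-(H(\theta)-o(1))n}<1$ in every cell. Thus no piece is left, and $T$ is embedded.
\end{proof}

\subsection{Almost spanning trees}\label{sec:spanning}

To avoid wasting coordinates, we replace $I$ by smaller and smaller sets until the pieces have bounded size. All remaining pieces are then placed at once, by a hypergraph matching.

\subsubsection{Preliminaries}

We use the following case of a theorem of Delcourt and Postle, in which no configurations are forbidden. It places no restriction on the number of vertices.

\begin{thm}[{\cite[Theorem 1.16]{DP}}]\label{thm:DP}
For every integer $a\ge2$ and every $\zeta\in(0,1)$ there is $\alpha>0$ such that the following holds for all large $d$. Let a multi-hypergraph on $A\cup B$ have edges of size at most $a$, each with exactly one vertex in $A$. Suppose that every two vertices lie in at most $d^{1-\zeta}$ common edges, that degrees in $A$ are at least $(1+d^{-\alpha})d$, and that degrees in $B$ are at most $d$. Then some matching covers $A$.
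\end{thm}

\begin{corollary}\label{cor:round}
Fix $a\in\mathbb N$ and $\delta>0$, and let $n$ be large. Let $(X_P)$ be finitely many random sets, each of size at most $a$ and with at most $n^a$ possible values. Suppose that for all $P$ and all $x\ne x'$,
\[
\sum_{P'}\Pr(x\in X_{P'})\le1-\delta,\qquad\Pr(x\in X_P)\le\frac an,\qquad\sum_{P'}\Pr(x,x'\in X_{P'})\le\frac an .
\]
Then the sets $X_P$ have pairwise disjoint possible values.
\end{corollary}
\begin{proof}
Let $A$ be the set of indices, and take $\lfloor n^{a+1}\Pr(X_P=S)\rfloor$ copies of each edge $\{P\}\cup S$. Degrees in $A$ are at least $n^{a+1}-n^a$, the other degrees are at most $d=(1-\delta)n^{a+1}$, and codegrees are at most $an^a$. Apply Theorem~\ref{thm:DP} with $\zeta=1/(2a+2)$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:spanning}}

\begin{proof}
Assume $\eps<1$. Fix $1/2<\theta<\theta'<1$ with $\lambda^{\theta'}<2$, and let $\Delta$ be as in Section~\ref{sec:FP}. We choose a large integer $m_0$, a small negative power of two $\gamma$, a large integer $q$, a small $\eta>0$ and a large integer $r$, each in terms of everything before it. Finally, $n$ is large.

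\paragraph{Embed a skeleton.} Partition $[n]$ into $I_0,\dots,I_R$ of sizes $m_0,\dots,m_R$, where $m_t=2^tm_0$ for $t<R$ and $2^Rm_0\le m_R<3\cdot2^Rm_0$. Embed a vertex of $T_0$ at $0$. We run rounds $t=R-1,\dots,1$, and in round $t$ we use $I=I_t$ and $m=m_t$. The following will hold at the start of round $t$.
\begin{itemize}
\item The cells are the subcubes with free coordinates $I_0\cup\dots\cup I_{t+1}$, and all embedded vertices vanish on $I_0\cup\dots\cup I_t$.
\item At most $2^{9\sqrt m}$ pieces live in each cell. Each has one anchor, or two anchors in the same cell at distance at least $8m^3$.
\end{itemize}

We first create a ledger in each cell. Put $g=\lceil9\sqrt m\rceil+1$, and give the anchors in the cell distinct labels in $\{0,1\}^g$. Index $2\Delta g$ coordinates of $I'$ by $[g]\times\{0,1\}\times[\Delta]$. For an anchor $a$ with label $\omega$, embed the vertices of its pieces within distance $g$ of $a$, as follows: a vertex at depth $i$ which is the $c$-th child of its parent flips the coordinate $(i,\omega_i,c)$. This is injective, because different anchors differ outside $I$ and all new shadows are non-zero. The new anchors are at depth $g$ and have distinct shadows. Thus the empty assignment with $Z=Z_0$ is a ledger, and the cell is tidy with $b=2^{O(\sqrt m)}\le2^{m^{3/5}}$.

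Now divide $I_{t+1}$ into blocks of sizes between $\sqrt m$ and $2\sqrt m$. For each block $K$ in turn, apply Theorem~\ref{thm:split}(b) to all cells, with some $j\in K$. We call this a \emph{stage}; the set $Y$ is specified below. There are at most $6\sqrt m$ stages in the round, so the ledgers stay within the permitted size. Since $\lambda^{\theta'}<2$, we have $b'\le\max\{2^{-ck}b,8^k\}$ for a constant $c>0$. Hence the round ends with $b\le2^{6\sqrt m}$, and the two conditions hold for round $t-1$.

Choose $\Lambda\subseteq I_R$ of size $M\ge n/3$ divisible by $2^r$. Let $\tau\colon\mathbb F_2^{I_R}\to\mathbb F_2^r$ be a linear map taking each value equally often on $\{e_i:i\in\Lambda\}$. We use $Y=Q^K$ in all but the last $r$ stages of the whole process. In the $i$-th of the last $r$ stages, we fix $c_i\in K$ and use
\[
Y=\{w:w_{c_i}=\tau(x_{I_R})_i\},
\]
where $x$ is any vertex of the cell. This is well defined, since for large $n$ these stages come after the first round.

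Put $f=m_0+m_1$. Write the vertices of $Q_n$ as $(z,y)$ with $z\in Q^{I_0\cup I_1}$, and identify each final cell with its vector $y$. Its \emph{syndrome} is
\[
\sigma(y)=\tau(y_{I_R})+(y_{c_1},\dots,y_{c_r})\in\mathbb F_2^r .
\]
Starting from $(1-\eps)2^{n-1}$, the bound $\mu$ is multiplied by $2^{-k}(1+m^{-2})$ in an ordinary stage, and by $2^{1-k}(\one[\sigma(y)_i=0]+m^{-2})$ in the $i$-th of the last $r$ stages. So its final value is a function $\mu(\sigma)$ of the syndrome. The average of this function satisfies
\[
\bar\mu\le(1-\eps)2^{f-1}\exp\Big(\sum_{t\ge1}12m_t^{-3/2}\Big)\le(1-3\eps/4)2^{f-1}.
\]
If $|\sigma|\ge r/3$, then $\mu(\sigma)\le2^f3^{2r/3}10^{-r/3}<1$. Hence pieces live only in cells whose syndrome is in $\Sigma_0=\{\sigma:|\sigma|<r/3\}$. As $r$ is large, $|\Sigma_0|\le\eta2^r$.

All embedded vertices still vanish on $I_0$. For each anchor, embed its unembedded neighbors by flipping distinct coordinates of $I_0$. Let $F$ be the subgraph of $Q^{I_0\cup I_1}$ induced by the vectors with non-zero $I_0$-part. It is connected and has diameter at most $f$. We have arrived at the following situation.
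\begin{enumerate}[({P}1)]
\item Every embedded vertex $(z,y)$ has $z\notin F$ or $\sigma(y)\in\Sigma_0$. Every anchor has $z\in F$ and $\sigma(y)\in\Sigma_0$.
\item At most $b_0=2\Delta\cdot2^{6\sqrt{m_1}}$ pieces live in a cell $y$. They contain at most $\mu(\sigma(y))$ vertices of each color class, and $2\bar\mu\le(1-\eps/2)|F|$.
\item Each piece has one anchor, or two anchors in the same cell at distance at least $10f$.
\end{enumerate}
In particular, the orders of the pieces are bounded independently of $n$.

\paragraph{Give each piece a pattern.} Fix a piece $P$ living in a cell $y_0$. Root it at an anchor $a_1$, and let $a_2$ be the other anchor, if there is one. The \emph{final stretch} consists of the vertices of the $a_1a_2$-path within distance $5f$ of $a_2$. It is empty if there is no $a_2$.

We give every $v\in P$ a random pair $(z(v),S(v))$, where $z(v)\in F$ and $S(v)$ is a non-empty set of at most $\Delta$ vertices of $P$. These vertices will later be replaced by directions in $\Lambda$. An anchor $(z,y_0)$ has the pair $(z,\emptyset)$.

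Choose $z^*\in F$ uniformly at random, and work downwards. If $v$ has no pair yet and its parent has $(z,S)$, then $v$ is an \emph{opener}. It receives $(z,S\cup\{v\})$ and starts a new \emph{group}. If $|S(v)|<\Delta$, the group is just $v$. Otherwise $v$ is \emph{full}, and its children also join the group. They keep $z$, and each deletes a different element of $S(v)\setminus\{v\}$, according to a uniformly random injection.

The group of a full opener $v$ may also contain one grandchild making a \emph{side step}: this grandchild keeps the set of its parent, and replaces $z$ by a neighbor in $F$. The rules are as follows.
\begin{enumerate}[(1)]
\item If $v$ is on the final stretch and $z\ne z(a_2)$, then its grandchild on the stretch makes a side step along a shortest path to $z(a_2)$.
\item If $v$ is on the final stretch at distance $\Delta$ from $a_2$, then the rest of the path to $a_2$ joins the group. These vertices keep $z$ and delete the remaining elements other than $v$ one by one, so the neighbor of $a_2$ has the set $\{v\}$.
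\item If $v$ is off the final stretch and within distance $q$ of an anchor, and $z\ne z^*$, then a uniformly random grandchild, if there is one, makes a side step along a shortest path to $z^*$.
\end{enumerate}

Let us check that the pattern closes up at $a_2$. Consecutive full openers on the $a_1a_2$-path are two or three steps apart. So rule (1) produces a full opener with $z=z(a_2)$ at distance at least $2f-2\ge\Delta$ from $a_2$. Every edge changes $|z|+|S|$ by one, and the anchors are embedded in the same cell with the correct parities. Hence this distance has the parity of $\Delta$. From there on the full openers are two steps apart, so rule (2) is reached.

The deepest element of $S(u)$ is the opener of the group of $u$. Consequently two vertices have the same set only if they are the ends of a side step. Each group uses at most $2\Delta$ sets.

Call an opener \emph{special} if it is within distance $q$ of an anchor. Call a vertex \emph{near} if it is within distance $2q$ of an anchor, and \emph{far} otherwise. Side steps occur only in groups of special openers, and these groups consist of near vertices. A piece has at most $\Delta^{2q+2}$ near vertices, and every far vertex $u$ has $|S(u)|\in\{\Delta-1,\Delta\}$.

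\begin{claim}\label{cl:far}
There is $\xi=\xi(q,f,\Delta)$, tending to $0$ as $q\to\infty$, with the following property. For every far vertex $u$, with probability at least $1-\xi$, we have $z(u)=z^*$ and $S(u)$ contains no special opener.
\end{claim}
\begin{proof}
On the path from $a_1$ to $u$, let $w$ be the last vertex of the final stretch, or $a_1$ if there is none. The next $q-5f$ vertices are within distance $q$ of an anchor, and they include $q/3-O(f)$ full openers. Until $z^*$ is reached, each of these picks its grandchild on our path with conditional probability at least $\Delta^{-2}$. At most $f$ successes are needed, and no later step moves away from $z^*$.

The last $q$ vertices of the path include no special opener, and they include at least $q/3-\Delta$ full openers followed by a child on the path. Each such child deletes any given older element with probability $1/(\Delta-1)$. So both failure probabilities tend to zero.
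\end{proof}

\paragraph{Choose the directions.} Fix $\Sigma_1\subseteq\mathbb F_2^r\setminus\Sigma_0$ of size $\gamma2^r$, and let $\Sigma_2$ consist of the remaining syndromes. Given the pattern, we go down through the openers and assign them distinct directions $\iota(v)\in\Lambda$. We then map
\[
u\longmapsto\big(z(u),y(S(u))\big),\qquad\text{where}\quad y(S)=y_0+\sum_{v\in S}e_{\iota(v)} .
\]
The direction $\iota(v)$ is uniform among the unused ones for which the sets $S$ of the group of $v$ satisfy the following.
\begin{itemize}
\item If $v$ is not special, then all $\sigma(y(S))$ lie in $\Sigma_2$.
\item If $v$ is special, then no $\sigma(y(S))$ lies in $\Sigma_0$, and the set of the side step, if there is one, has $\sigma(y(S))\in\Sigma_1$.
\end{itemize}
For a uniform direction in $\Lambda$, each of these at most $2\Delta$ syndromes is uniform. So there are at least $(1-3\Delta\gamma)M$ choices in the first case, and at least $\gamma M/2$ in the second. By (P1), every outcome extends the skeleton to an embedding that includes $P$.

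Let $\nu_d$ be the distribution of a sum of $d$ independent uniform elements of $\{e_i:i\in\Lambda\}$. Given the pattern, a set $S$ of $d\le\Delta$ openers satisfies
\begin{equation}\label{eq:density}
\Pr(y(S)=y)\le\alpha_1\,\nu_d(y-y_0),\qquad\text{where}\quad\alpha_1=(2/\gamma)^\Delta .
\end{equation}
If $S$ has no special element, we may replace $\alpha_1$ by $\alpha_0=(1-3\Delta\gamma)^{-\Delta}$. Moreover, for every $y$, every $d\ge1$ and every function $\psi$ on $\mathbb F_2^r$,
\begin{equation}\label{eq:average}
\sum_{y_0}\nu_d(y-y_0)\,\psi(\sigma(y_0))=2^{-r}\sum_\sigma\psi(\sigma).
\end{equation}

\paragraph{Make the pieces disjoint.} A \emph{resource} is either a whole cell with syndrome in $\Sigma_1$, or a single vertex $(z,y)$ with $z\in F$ and $\sigma(y)\in\Sigma_2$. Let $X_P$ be the set of resources met by the random embedding of $P$. It remains to verify the hypotheses of Corollary~\ref{cor:round}.

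Apply \eqref{eq:density}, and \eqref{eq:average} with $\psi$ the indicator of $\Sigma_0$. Summed over all pieces, the expected number of near vertices sent to a given cell is at most
\[
\Delta\cdot b_0\Delta^{2q+2}\alpha_1\eta\le\eps/8 .
\]
Resources of the first kind receive only near vertices. A resource $(z,y)$ of the second kind can receive vertices of only one color class. We have $z^*=z$ with probability $1/|F|$. By Claim~\ref{cl:far}, a far vertex of a piece living in $y_0$ is therefore sent to $(z,y)$ with probability at most
\[
\Big(\frac{\alpha_0}{|F|}+\xi\alpha_1\Big)\big(\nu_{\Delta-1}(y-y_0)+\nu_\Delta(y-y_0)\big).
\]
By (P2) and \eqref{eq:average} with $\psi=\mu$, these probabilities add up to at most
\[
2\bar\mu\Big(\frac{\alpha_0}{|F|}+\xi\alpha_1\Big)\le(1-\eps/2)\alpha_0+2^f\xi\alpha_1\le1-\eps/4,
\]
using the choices of $\gamma$ and $q$. So the first hypothesis holds with $\delta=\eps/8$. The second follows from \eqref{eq:density}, since $\nu_d\le1/M$.

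For the third, note that two distinct resources in $X_P$ lie in different cells, because side steps take place inside resources of the first kind. Fix cells $y_1\ne y_2$. For a piece living in $y_0$, let $J_i$ be the support of $y_i-y_0$. The piece can meet both cells only if $|J_1|,|J_2|\le\Delta$ and it uses every direction in $J_1\cup J_2$. This has probability $O(n^{-|J_1\cup J_2|})$. The symmetric difference of $J_1$ and $J_2$ is a non-empty set which does not depend on $y_0$, and there are $O(n^c)$ relevant cells $y_0$ with $|J_1\cap J_2|=c$. Thus the sum over all pieces is $O(1/n)$.

A piece has at most $n^{|P|}$ embeddings, so Corollary~\ref{cor:round} applies with a sufficiently large constant $a$. It gives pairwise disjoint embeddings of all pieces, and these complete the embedding of $T$.
\end{proof}

\subsection{Trees of arbitrary degree}\label{sec:all}

When degrees are comparable to the dimension, we cannot reserve neighbors for every vertex. Instead, we maintain a weighted bound on the collisions expected in the coming generations. Self-avoiding random embeddings of trees were studied earlier by Sudakov and Vondr\'ak \cite{SV}.

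We need a standard tail bound. Suppose that variables $X_i\in[0,c]$ are revealed in order, and that their conditional expectations always add up to at most $a$. Then
\begin{equation}\label{eq:tail}
\Pr\Big(\sum X_i\ge2a+t\Big)\le e^{-t/c}.
\end{equation}
This follows from $e^x\le1+2x$ on $[0,1]$ and Markov's inequality.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Only the upper bound needs proof, and we may assume that $n=\beta(T)\ge1$. Root $T$, and let $N_r(v)$ be the number of descendants of $v$ at distance $r$. Then $|T|\le2^n$, and $N_r(v)\le(en/r)^r$ for $1\le r\le n$. Put $M=10^6n$. We embed $T$ in a cube with two blocks of $2M+n$ coordinates each.

\paragraph{A layered walk.} Map the root to a vector with $M$ ones in each block. Consider the following schedule, repeated with period $4n$. For $n$ steps we change a zero to a one in the first block, and for $n$ steps we do so in the second. Then for $n$ steps we change a one to a zero in the first block, and for $n$ steps we do so in the second. Let $V_d$ be the set of vectors with the block weights reached at time $d$. Each $y\in V_d$ has between $M$ and $2M$ \emph{successors}, namely its neighbors in $V_{d+1}$.

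For $0\le r\le n$, let $\pi_r(y,\cdot)$ be the distribution reached from $y\in V_d$ by $r$ steps to uniformly random successors; we suppress $d$ in the notation. For $y,y'\in V_d$ put $c_r(y,y')=\sum_x\pi_r(y,x)\pi_r(y',x)$. Within $n$ steps each block changes monotonically. So for $1\le r\le n$ the sets $V_d$ and $V_{d+r}$ are disjoint, and $\pi_r(y,x)\le r!/M^r\le(r/M)^r$.

Distinct $y,y'\in V_d$ have the same block weights, so they differ in a coordinate that the walk from $y'$ cannot flip in these $r$ steps. The walk from $y$ flips it with probability at most $r/M$. Hence $c_r(y,y')\le(r/M)^{r+1}$. It follows that for every vertex $v$,
\begin{equation}\label{eq:single}
\sum_{r=1}^n100^rN_r(v)\,c_r(y,y')\le
\begin{cases}10^{-3}&\text{if }y=y',\\ 1/M&\text{if }y\ne y'.\end{cases}
\end{equation}

\paragraph{The invariant.} Suppose that $\phi$ embeds the vertices of depth at most $d$, with depth $i$ going to $V_i$, and let $O$ be its image. For $y\in V_d$ put
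\[
\Phi_d(y)=\sum_{r=1}^n100^r\Big(\pi_r(y,O)+\sum_vN_r(v)\,c_r(y,\phi(v))\Big),
\]
where $v$ ranges over the vertices of depth $d$. We maintain that $\Phi_d(\phi(v))\le1$ for all such $v$. For $d=0$ this follows from \eqref{eq:single}.

For $y'\in V_{d+1}$ define
\[
\Psi(y')=\sum_{r=0}^{n-1}100^r\Big(\pi_r(y',O)+\sum_vN_{r+1}(v)\sum_x\pi_r(y',x)\,\pi_{r+1}(\phi(v),x)\Big).
\]
The average of $\Psi$ over the successors of $y$ is $\Phi_d(y)/100$. Call $y'$ \emph{safe} if $\Psi(y')\le1/25$. Then at least three quarters of the successors of each $\phi(v)$ are safe. The term $r=0$ shows that safe vertices lie outside $O$.

Embed the vertices $u$ of depth $d+1$ one at a time, each at a uniformly random unused safe successor of the image of its parent $v$. Stop if fewer than half of the successors are available. The conditional distribution of $\phi(u)$ is then at most $2\pi_1(\phi(v),\cdot)$. We apply \eqref{eq:tail} with $c=1/M$ to two kinds of sums, in which vertices not reached contribute zero.
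\begin{itemize}
\item For $v$ of depth $d$, the fraction of the successors of $\phi(v)$ taken by the new vertices is $\sum_u\pi_1(\phi(v),\phi(u))$. By the term $r=1$ of $\Phi_d(\phi(v))$, the conditional expectations add up to at most $2/100$. So the sum reaches $1/4$ with probability at most $e^{-M/5}$.
\item For a safe successor $y'$ of some $\phi(v)$, consider
\[
\sum_{u:\,\phi(u)\ne y'}\ \sum_{r=1}^{n-1}100^rN_r(u)\,c_r(y',\phi(u)).
\]
Each $u$ contributes at most $1/M$ by \eqref{eq:single}, and the conditional expectations add up to at most $2\Psi(y')\le2/25$. So the sum reaches $1/2$ with probability at most $e^{-M/5}$.
\end{itemize}
Since $2^n(2M+1)e^{-M/5}<1$, there is an outcome in which none of these events occurs. By the first kind of bound, the process does not stop.

Finally, consider $\Phi_{d+1}(\phi(u))$. Its term $r=n$ is at most $100^n|T|(n/M)^n\le10^{-3}$. In the other terms, the occupied vertices contribute at most $\Psi(\phi(u))\le1/25$, because the walk does not return to $V_{d+1}$. The vertex $u$ itself contributes at most $10^{-3}$, and the other vertices of depth $d+1$ contribute at most $1/2$. The total is less than $1$, which completes the induction. The dimension used is $4M+2n\le5\cdot10^6n$.
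\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:extend}]
We follow \cite{FP,FFP}. The hypothesis shows at once that the empty assignment is good.

Let $p$ be good, and call $X$ \emph{tight} if $|X|\le2s$ and $R_p(X)=0$. A tight set satisfies $0\ge(D+1)|X|-|U|-D|X|$, so $|X|\le|U|<s$. The function $R_p$ is submodular. For tight $X$ and $X'$ we therefore have
\[
0\le R_p(X\cup X')\le R_p(X)+R_p(X')-R_p(X\cap X')\le0,
\]
and $X\cup X'$ is tight. Hence the union $X^*$ of all tight sets avoiding $x$ is tight.

Since $R_p(X^*\cup\{x\})\ge0$ and $|p^{-1}(x)|<D$, the vertex $x$ has a neighbor $u\in W\setminus U$ outside $\Gamma(X^*)$. Setting $p(u)=x$ changes $R_p(X)$ by $\one[x\in X]-\one[u\in\Gamma(X)]$. This is negative only if $x\notin X$ and $u\in\Gamma(X)$, and by the choice of $u$ no such set is tight. So the new assignment is good.
\end{proof}

\end{document}
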